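# Fixation of a dormancy trait at, near and above the invasion threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blath and Tóbiás found the limiting fixation probability, and the leading order of the fixation time, of a mutant with competition-induced dormancy when the parameters are fixed and strictly supercritical. We prove an explicit formula for the fixation probability whose relative error tends to zero all the way from the critical window to the supercritical regime. At the threshold, the probability is asymptotic to an explicit constant divided by the carrying capacity $K$. In the critical window, fixation takes time of order $K$, and we identify its limit law. In the regime of Blath and Tóbiás, we replace the $o(\log K)$ error in the fixation time by a limit law for the order-one fluctuations.

## 1. Model and results

### 1.1 The model

We use the model of [1]. Fix $\lambda_1>\mu>0$, $\alpha,\sigma>0$, $\kappa\ge0$ and $p\in(0,1)$. The mutant birth rate $\lambda_2>\mu$ **may depend on $K$**. Put
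$$N=K/\alpha,\quad r=\lambda_1-\mu,\quad \gamma=\sigma+\kappa\mu,\quad \theta=p\sigma/\gamma,\quad \lambda_*=\lambda_1-\theta r,\quad \Delta=\lambda_2-\lambda_* .$$
Let $n=(x,a,d)$ be the numbers of residents, active mutants and dormant mutants, divided by $N$, and let $u=x+a$. The chain jumps by $j/N$ at rate $NR_j(n)$:

| $j$ | $R_j$ |
|---|---|
| $(1,0,0)$ | $\lambda_1x$ |
| $(-1,0,0)$ | $(\mu+u)x$ |
| $(0,1,0)$ | $\lambda_2a$ |
| $(0,-1,0)$ | $(\mu+(1-p)u)a$ |
| $(0,-1,1)$ | $pua$ |
| $(0,1,-1)$ | $\sigma d$ |
| $(0,0,-1)$ | $\kappa\mu d$ |

Its generator is denoted by $\mathcal L$. As in [1], it starts from $n_0=(x_0,1/N,0)$, where $x_0\to r$ at an arbitrary rate. Let $\tau_1,\tau_2$ be the extinction times of residents and mutants. *Fixation* is the event $\mathsf F=\{\tau_1<\tau_2\}$.

The single-type equilibria are
$$E_1=(r,0,0),\qquad E_2=(0,\bar u,p\bar u^2/\gamma),\qquad \bar u=\frac{\lambda_2-\mu}{1-\theta}.$$
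Put $\rho=\bar u-r=\Delta/(1-\theta)$. The invasion condition of [1] is exactly $\Delta>0$. When it holds, let $\lambda$ be the positive root of $(\lambda+\lambda_1-\lambda_2)(\lambda+\gamma)=p\sigma r$.

### 1.2 Previous results

Let $T_\beta$ be the first time at which the residents are extinct and the mutant densities are within a small fixed $\beta$ of equilibrium. For **fixed** $\lambda_2\in(\lambda_*,\lambda_1)$, Theorems 2.1–2.3 of [1] give
$$\mathbb P(T_\beta<\tau_2)\to\frac{\Delta}{\lambda_2},\qquad \frac{T_\beta}{\log K}\to\frac1\lambda+\frac1\rho\ \text{ on success},\qquad \frac{\tau_2}{\log K}\to0\ \text{ on failure}.$$
Here I have solved their fixed-point equations, which give $q=\lambda_*/\lambda_2$.

Later papers add horizontal transfer, mutation, viruses and evolutionary branching [2]. To my knowledge, their invasion results also assume nonzero invasion fitness and give times only to first order.

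Three other lines of work are relevant.

* Random time shifts in the escape from an unstable boundary equilibrium are known for general classes of population processes [3], as are sharp hitting times for invasion processes [4]. Gumbel corrections from a final extinction phase go back at least to Barbour [5].
* Diffusion limits along a manifold of equilibria are due to Katzenberger [6]. Parsons and Quince, and Kogan et al., studied such "quasi-neutral" competition between two unstructured types [7]. A diffusion limit alone does not determine a probability of order $1/K$ for a single mutant.
* The classical fixation formulas are those of Haldane and Kimura. For moderate selection in Cannings models, see [8].

This account is from memory, since I could not search the literature. I know of no earlier determination of the fixation probability or time for this model when $\Delta=0$ or $\Delta\to0$.

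### 1.3 New results

Define the following constants, which do not depend on $\lambda_2$:
$$g=\gamma+\theta r,\quad k=\frac{\theta(\gamma+r)}g,\quad \eta=1-\frac{\lambda_1(1-\theta)^2}{\lambda_*},\quad b=(k-\eta)\Big(\frac1{1-k}+\frac g{r+g}\Big).$$
Both $k$ and $\eta$ lie in $(0,1)$. For $f\in[0,1]$ and $s\in\mathbb R$, put
$$I(f)=\int_0^f\frac{1-kt}{1-\eta t}\,dt,\qquad \varphi_s(f)=\int_0^f(1-kt)(1-\eta t)^{b/\eta}e^{-sI(t)}\,dt .$$
Finally, let
$$N_e=Nrg/\gamma,\qquad s_K=N_e\Delta/\lambda_2 .$$

**Theorem 1 (fixation probability).** If $\lambda_2(K)$ is bounded and $K\Delta$ is bounded below, then
$$\boxed{\ \mathbb P(\mathsf F)=\frac{1+o(1)}{N_e\,\varphi_{s_K}(1)}\ }$$
In particular, $\mathbb P(\mathsf F)\sim\alpha\gamma/(rg\varphi_0(1)K)$ when $\Delta=0$, and $\mathbb P(\mathsf F)\sim\Delta/\lambda_2$ whenever $K\Delta\to\infty$.

If instead $\Delta\to0$ and $K\Delta\to-\infty$, then $\log(N_e\mathbb P(\mathsf F))\sim s_KI(1)$.

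For the next statement, put
$$\nu=\frac{\lambda_*\gamma^2}{rg^2},\quad A_0(f)=\nu\frac{f(1-f)(1-\eta f)}{(1-kf)^2},\quad \mathcal K_s(f,t)=\Big(1-\frac{\varphi_s(t)}{\varphi_s(f)}\Big)\frac{\varphi_s(t)}{A_0(t)\varphi_s'(t)} .$$
For $0<t<f\le1$ we have $0\le\mathcal K_s(f,t)\le\mathcal K_s(1,t)$, and the latter function is bounded. Hence the Volterra equation
$$U_z(f)=1+z\int_0^f\mathcal K_s(f,t)U_z(t)\,dt \tag{1}$$
has a unique bounded solution, given by its Neumann series.

**Theorem 2 (fixation time in the critical window).** Suppose $s_K\to s\in\mathbb R$. Conditionally on $\mathsf F$, the variable $\tau_1/N$ converges in law to a variable $\Theta\in(0,\infty)$ with
$$\mathbb Ee^{-z\Theta}=\frac1{U_z(1)}\quad(z\ge0),\qquad \mathbb E\Theta=\int_0^1\mathcal K_s(1,t)\,dt .$$

Let $Z=(Z^a,Z^d)$ be the branching process of mutant counts obtained by freezing $u=r$, started from $(1,0)$. For $\Delta>0$, put
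$$h=\frac{\sigma}{\gamma+\lambda},\qquad W=\lim_{t\to\infty}e^{-\lambda t}(Z^a_t+hZ^d_t).$$

**Theorem 3 (fixation time above the threshold).** Suppose $\lambda_2(K)$ converges to a finite limit larger than $\lambda_*$. Then $\mathbb P(\mathsf F)\to\lim\Delta/\lambda_2$, and conditionally on $\mathsf F$,
$$\tau_1-\Big(\frac1\lambda+\frac1\rho\Big)\log N\ \Longrightarrow\ -\frac{\log W^+}{\lambda}+\frac1\rho\Big(\mathsf G+\log\frac{\rho\,C_*}{\lambda_1+\rho}\Big).$$
The left side uses $\lambda_2(K)$ and the right side uses its limit. Here $W^+$ is $W$ conditioned to be positive, $\mathsf G$ is an independent standard Gumbel variable, and $C_*\in(0,\infty)$ is the deterministic constant in (17).

Conditionally on $\mathsf F^c$, the time $\tau_2$ converges in law, without rescaling, to the extinction time of $Z$ conditioned to be finite, and $n_{\tau_2}\to E_1$ in probability.

The proofs show that all three theorems also hold with $T_\beta$ and $\{T_\beta<\tau_2\}$ in place of $\tau_1$ and $\mathsf F$. They therefore contain the three theorems of [1].

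Theorems 1 and 2 are the main novelty. Theorem 3 combines the mechanisms of [3, 5] with a global analysis of this model. I do not treat the fixation time when $1/K\ll|\Delta|\ll1$.

**Example.** Take $p=1/2$, $\sigma=r=1$, $\kappa=0$ and $\Delta=0$. Then $g=3/2$, $k=2/3$, and $b$ has the sign of $1-\mu$. Thus $\lim Nr\,\mathbb P(\mathsf F)$ is larger than, equal to or smaller than the neutral value $1$ according as $\mu<1$, $\mu=1$ or $\mu>1$. At zero invasion fitness, demographic noise can favour dormancy or oppose it.

### 1.4 Standard results used

The drift of the chain is
$$F(n)=\big(x(r-u),\ a(\lambda_2-\mu-u)+\sigma d,\ pau-\gamma d\big).$$
Let $\Phi_t$ be its flow. Besides elementary martingale and ODE theory, we use three facts.

* **Law of large numbers** [9, Theorem 11.2.1]. On bounded time intervals, $\sup_t|n_t-\Phi_t(n_0)|\to0$ in probability, uniformly over bounded sets of initial states. The same Gronwall proof applies when $\lambda_2(K)$ converges, with $\Phi$ the limiting flow.
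* **Kesten–Stigum theorem** [10, Chapter V]. For $\Delta>0$, the limit $W$ exists a.s., and $\{W>0\}$ is a.s. the survival event of $Z$. This event has probability $1-q=\Delta/\lambda_2$.
* **Planar cooperative systems** [11, Chapter 3]. A bounded forward solution of a smooth planar system whose Jacobian has nonnegative off-diagonal entries converges to an equilibrium.

The positive constants $C$ and $c_0$ may change from line to line. They never depend on $K$.

## 2. The deterministic flow

Put
$$\bar z=\frac{p\bar u}\gamma,\qquad P=p+\bar z,\qquad c=\frac{\gamma(1-\theta)}{\gamma(1-\theta)+\sigma P},\qquad y=a+\frac\sigma\gamma d .$$
Along the flow,
$$\dot y=(1-\theta)a(\bar u-u). \tag{2}$$
The next identity gives global convergence above the threshold. It also makes the critical constants computable.

**Lemma 1.** For $x,a>0$ and $d\ge0$, the function $H=c\log(a/x)+(1-c)\log(pa+d)$ satisfies
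$$F\cdot\nabla H=c\rho+c\sigma\frac{(d-\bar za)^2}{a(pa+d)} .$$

*Proof.* With $z=d/a$,
$$\frac{d}{dt}\log\frac ax=\rho+\sigma(z-\bar z),\qquad \frac d{dt}\log(pa+d)=-\gamma(1-\theta)\frac{z-\bar z}{p+z}.$$
Combine these using $(1-c)\gamma(1-\theta)=c\sigma P$. ∎

**Lemma 2.** Let $\Delta>0$. Every solution in $\mathbb R_+^3$ with $x(0)>0$ and $a(0)+d(0)>0$ converges to $E_2$, and $e^{\rho t}x(t)$ has a limit in $(0,\infty)$. All eigenvalues of $DF(E_2)$ have negative real part.

*Proof.* The orthant is forward invariant, and $a(t)>0$ for $t>0$. For $1<\vartheta<1/p$, the function $Y=x+a+\vartheta d$ satisfies $\dot Y\le C-c_0Y$, so the solution is bounded. Lemma 1 gives $H\to\infty$, and therefore $x\to0$.

By (2), $y$ is nondecreasing whenever $x,y<\bar u/2$. Hence $\liminf y>0$, and the omega-limit set is a compact invariant subset of $\{x=0,\ y>0\}$. On that face the system is planar and cooperative, and its only equilibrium is $E_2$. So the omega-limit set contains $E_2$.

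The matrix $DF(E_2)$ is block triangular. One block is $-\rho$. The other has negative trace and determinant $\gamma(\lambda_2-\mu)>0$. Thus $E_2$ is exponentially stable, and the solution converges to it exponentially fast. Finally,
$$e^{\rho t}x(t)=x(0)\exp\int_0^t(\bar u-u)\,dt' ,$$
and the integral converges as $t\to\infty$. ∎

## 3. The generator near the threshold

In Sections 3 and 4 we assume $\Delta\to0$. Write $F_0$ and $R_j^0$ for the drift and rates at $\lambda_2=\lambda_*$, and evaluate $\bar z,P,c,H$ there too. Then
$$\sigma\bar z=\theta r,\qquad \sigma P=kg,\qquad c=1-k=\gamma(1-\theta)/g,\qquad F=F_0+(0,\Delta a,0).$$
The field $F_0$ vanishes on the segment
$$\Gamma(f)=(r(1-f),\ rf,\ \bar zrf),\qquad 0\le f\le1 .$$

We project onto this segment along the flow, as in [6], and then add a corrector in the spirit of the perturbed test function method [9]. To reach a single initial mutant, we need error terms that vanish at the absorbing boundaries.

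### 3.1 The projection

Set $v=u-r$, $w=d-\bar za$ and $\xi=(v,w)$. The flow of $F_0$ becomes
$$\dot a=-av+\sigma w,\qquad \dot v=-(r+v)v+\sigma w,\qquad \dot w=Pav-gw. \tag{3}$$
The linear part of the equation for $\xi$ has matrix
$$M(a)=\begin{pmatrix}-r&\sigma\\Pa&-g\end{pmatrix},\qquad \operatorname{tr}M=-(r+g),\qquad \det M(rf)=rg(1-kf)>0 .$$

**Lemma 3.** The function $\pi(n)=r^{-1}\lim_{t\to\infty}a(t)$ is well defined and real analytic near $\Gamma$. It satisfies $F_0\cdot\nabla\pi=0$ and $\pi(\Gamma(f))=f$. It equals $0$ on $\{a=d=0\}$ and $1$ on $\{x=0\}$. In the orthant, near $\Gamma$,
$$\pi=\frac{\gamma y}{rg}\,e^{O(|\xi|)},\qquad 1-\pi=\frac xr\,e^{O(|\xi|)}. \tag{4}$$

*Proof.* Fix $a_0\in[0,r]$ and allow complex initial data in (3). Choose a positive definite Hermitian form that decays exponentially under $\dot\xi=M(a_0)\xi$. It also decays exponentially under (3) while $|a-a_0|+|\xi|$ is small. During that time $|\xi(t)|\le C|\xi(0)|e^{-c_0t}$ and $|\dot a|\le C|\xi|$.

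Solutions starting close enough to $(a_0,0,0)$ therefore never leave this region, and $a(t)$ converges uniformly in the initial data. A uniform limit of holomorphic functions is holomorphic. Compactness of $\Gamma$ now gives analyticity near $\Gamma$, with uniform constants.

By definition, $\pi$ is constant along orbits. The boundary values follow from invariance of the two sets. For (4), integrate $\dot x=-xv$ and $\dot y=-(1-\theta)av$ over $[0,\infty)$, using $0\le a\le y$, $x(\infty)=r(1-\pi)$ and $y(\infty)=rg\pi/\gamma$. ∎

Write $\partial_j=j\cdot\nabla$ and $\mathcal D=\frac12\sum_jR_j^0\partial_j^2$. Define
$$A=\tfrac12\sum_jR_j^0(\partial_j\pi)^2,\qquad B=\mathcal D\pi,\qquad D=a\,\partial_a\pi ,$$
with derivatives taken in the coordinates $(x,a,d)$. All three functions vanish on $\{x=0\}$ and on $\{a=d=0\}$, because in each summand either the rate or the derivative vanishes there.

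**Lemma 4.** We have $A\circ\Gamma=A_0$. The functions $B_0=B\circ\Gamma$ and $D_0=D\circ\Gamma$ satisfy
$$\frac{B_0}{A_0}=\frac k{1-kf}+\frac b{1-\eta f},\qquad \frac{D_0}{A_0}=\frac{rg}{\gamma\lambda_*}I'(f).$$

*Proof.* Work near $\Gamma(f)$ with $0<f<1$. The function $H_0=H\circ\Gamma$ satisfies
$$H_0'=\frac{1-kf}{f(1-f)} .$$
By Lemma 1, the smooth function $\mathcal R=H_0(\pi)-H$ is given by
$$\mathcal R=\int_0^\infty\frac{c\sigma w^2}{a(pa+d)}\,dt=O(|\xi|^2), \tag{5}$$
where the integral is taken along the flow.

*First derivatives.* By (5), on $\Gamma$,
$$H_0'\,\nabla\pi=\nabla H=-\frac cx\nabla x+\frac\gamma{ga}\nabla y .$$
For a linear form $l=l_1x+l_2a+l_3d$, the table of rates gives, on $\Gamma$,
$$\sum_jR_j^0\,l(j)^2=2\lambda_1x\,l_1^2+2a\big[\lambda_1l_2^2-(p+\theta)r\,l_2l_3+pr\,l_3^2\big]. \tag{6}$$
For $l=y$ this equals $2\lambda_*a$. Since $c^2\lambda_1=\nu r(1-\eta)$, we obtain
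$$(A\circ\Gamma)(H_0')^2=\frac{c^2\lambda_1}x+\frac{\gamma^2\lambda_*}{g^2a}=\nu\frac{1-\eta f}{f(1-f)},\qquad D_0H_0'=\frac\gamma g . \tag{7}$$
This proves the claims about $A$ and $D$.

*Second derivatives.* On $\Gamma$,
$$A_0H_0''+B_0H_0'=\mathcal DH+\mathcal D\mathcal R,\qquad \mathcal DH=\frac{c\lambda_1}x-\frac{\text{const}}a . \tag{8}$$
Write $\mathcal R=\xi^TS(a)\xi+O(|\xi|^3)$ with $S$ symmetric. Comparing quadratic terms in $F_0\cdot\nabla\mathcal R=-c\sigma w^2/(a(pa+d))$ gives
$$M^TS+SM=-\frac{c\sigma}{Pa^2}\operatorname{diag}(0,1).$$
Let $Q$ be the matrix of the quadratic form (6) on the linear parts of $v,w$, and let $\Sigma$ solve $M\Sigma+\Sigma M^T=-Q$. Then
$$\mathcal D\mathcal R=\operatorname{tr}(SQ)=\frac{c\sigma}{Pa^2}\Sigma_{22}.$$
The matrix $\hat M=M-(\operatorname{tr}M)\mathrm{Id}$ satisfies $M\hat M=-(\det M)\mathrm{Id}$. It follows that
$$\Sigma=\frac{(\det M)Q+\hat MQ\hat M^T}{-2\operatorname{tr}M\det M},$$
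and so
$$\mathcal D\mathcal R=\frac{c\sigma}{Pa^2}\cdot\frac{rg(1-kf)Q_{22}+(Pa,r)\,Q\,(Pa,r)^T}{2(r+g)\,rg\,(1-kf)} . \tag{9}$$

Here $Q_{11}=2\lambda_1r$, while $Q_{12}$ and $Q_{22}$ are constant multiples of $a=rf$. The last numerator is therefore a polynomial in $f$ of degree at most two, without constant term. Hence $A_0H_0''+B_0H_0'$ is a linear combination of $1/f$, $1/(1-f)$ and $1/(1-kf)$. We find the three coefficients.

* Since $B_0(0)=0$ and $A_0'(0)=\nu$, the coefficient of $1/f$ is $-\nu$.
* By (8), the coefficient of $1/(1-f)$ is $c\lambda_1/r=\nu(1-\eta)/c$.
* For the third, evaluate the polynomial numerator in (9) at $f=1/k$, that is, at $a=r/k$ and $x=-rc/k$. There $(Pa,r)=(r/\sigma)(g,\sigma)$. Also $gv+\sigma w=gx+\gamma y-gr$. By (6), the numerator equals
$$\frac{2r^2}{\sigma^2}\big(\lambda_1g^2x+\lambda_*\gamma^2a\big)=\frac{2\nu r^4g^2(\eta-k)}{\sigma^2kc}.$$
Using $\sigma P=kg$, the coefficient of $1/(1-kf)$ is $\nu r(\eta-k)/(r+g)$.

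Divide by $A_0H_0'=\nu(1-\eta f)/(1-kf)$ and take partial fractions:
$$\frac{H_0''}{H_0'}+\frac{B_0}{A_0}=\frac{1-kf}{1-\eta f}\Big[-\frac1f+\frac{1-\eta}{c(1-f)}+\frac{r(\eta-k)}{(r+g)(1-kf)}\Big]=-\frac1f+\frac1{1-f}+\frac b{1-\eta f}.$$
Since $H_0''/H_0'=-k/(1-kf)-1/f+1/(1-f)$, the lemma follows. ∎

Define
$$\mathcal A_sG=A_0\Big[G''+\Big(\frac k{1-kf}+\frac b{1-\eta f}+sI'\Big)G'\Big]=A_0\,\varphi_s'\Big(\frac{G'}{\varphi_s'}\Big)' .$$

### 3.2 A generator estimate valid up to the boundary

Put
$$V=Prv^2+\sigma w^2,\qquad \mathcal T_\delta=\{n\in\mathbb R_+^3:V<\delta^2\},\qquad \omega=\pi(1-\pi),\qquad \Lambda=1+|s_K| .$$
Note that $N|\Delta|\le C\Lambda$ and $\Lambda=o(N)$.

The tube $\mathcal T_\delta$ lies within distance $O(\delta)$ of $\Gamma$. Fix a small $\delta_0$ and take $\delta\le\delta_0$. For large $K$, every jump from $\mathcal T_\delta$ ends in $\mathcal T_{2\delta_0}$. On this larger tube, (4) gives
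$$\pi\asymp a+d,\qquad 1-\pi\asymp x,\qquad |w|\le C\pi . \tag{10}$$

**Lemma 5.** Let $\varphi\in C^\infty[0,1]$, possibly depending on $K$. Suppose that $\varphi'>0$ and that $\psi=\varphi''/\varphi'$ satisfies $\|\psi\|_{C^4}\le C_1\Lambda$. For large $K$ there is a function $\tilde\pi:\mathcal T_{2\delta_0}\to[0,1]$ with $|\tilde\pi-\pi|\le C\Lambda\omega/N$ such that, at all states in $\mathcal T_\delta$,
$$N\mathcal L[\varphi(\tilde\pi)]=\varphi'(\tilde\pi)\Big\{\frac{\mathcal A_{s_K}\varphi}{\varphi'}(\pi)+O\big((\delta+\Lambda/N)\Lambda\omega\big)\Big\}.$$
The constants may depend on $C_1$, but not on $\delta$ or $K$.

*Proof.* **Step 1: expansion of the coefficients.** The functions $(\pi,v,w)$ are smooth coordinates near $\Gamma$. In these coordinates, $\{x=0\}$ consists of the points $(1,v,w)$, and $\{a=d=0\}$ consists of the points $(0,v,0)$.

By Taylor's formula with integral remainder, a smooth function $G$ vanishing on both sets has the form $(1-\pi)(\pi G^\sharp+wG^\flat)$ with $G^\sharp,G^\flat$ smooth. Freeze these two factors at $\xi=0$ and use (10). This gives
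$$G=G(\Gamma(\pi))+wG_1(\pi)+O(\delta\omega)\quad\text{on }\mathcal T_\delta, \tag{11}$$
where $G_1$ is smooth and $G_1(1)=0$. Apply this to $A,B,D$, and define
$$J=A_1\psi+B_1+N\Delta D_1,\qquad \tilde\pi=\pi+\frac{wJ(\pi)}{gN}.$$
Then $\|\tilde\pi-\pi\|_{C^4}=O(\Lambda/N)$. Since $|J(\pi)|\le C\Lambda(1-\pi)$, we also have $|\tilde\pi-\pi|\le C\Lambda\omega/N$. In particular, $\tilde\pi\in[0,1]$ for large $K$.

**Step 2: a bound on derivatives along jumps.** Suppose $G$ is constant on $\{x=0\}$ and constant on $\{a=d=0\}$. For $1\le i\le3$ and $n'$ on the segment of a possible jump $n\to n+j/N$,
$$R_j(n)\,|\partial_j^iG(n')|\le C\|G\|_{C^4}\,\omega(n). \tag{12}$$
Indeed, for a resident jump, $R_j\le Cx$, the derivative vanishes on $\{a=d=0\}$, and $a+d$ is constant along the segment. For a mutant jump, $R_j\le C(a+d)$, the derivative vanishes on $\{x=0\}$, and $x$ is constant along the segment. In both cases the product is $O(\|G\|_{C^4}\,x(a+d))$, and (10) gives (12).

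The bound applies to $\pi$, $\tilde\pi$ and $\tilde\pi-\pi$.

**Step 3: Taylor expansion.** We have $|\varphi''|\le C\Lambda\varphi'$ and $|\varphi'''|\le C\Lambda^2\varphi'$. Along a jump, $\varphi'(\tilde\pi)$ changes by a factor $e^{O(\Lambda/N)}$. Therefore (12) gives
$$\frac{N\mathcal L[\varphi(\tilde\pi)]}{\varphi'(\tilde\pi)}=NF\cdot\nabla\tilde\pi+\frac12\sum_jR_j\big[\partial_j^2\tilde\pi+\psi(\tilde\pi)(\partial_j\tilde\pi)^2\big]+O(\Lambda^2\omega/N).$$
In every term except $NF_0\cdot\nabla\tilde\pi$, replace $\tilde\pi$ by $\pi$. In the sum, also replace $R_j$ by $R_j^0$. By (12), these changes cost $O(\Lambda^2\omega/N)$. The main terms become
$$NF_0\cdot\nabla\tilde\pi+A\psi(\pi)+B+N\Delta D .$$
By (3) and $F_0\cdot\nabla\pi=0$,
$$NF_0\cdot\nabla\tilde\pi=g^{-1}(Pav-gw)J(\pi)=-wJ(\pi)+O(\delta\Lambda\omega).$$
This cancels the terms linear in $w$ coming from (11). What remains is $(A_0\psi+B_0+N\Delta D_0)(\pi)$. Lemma 4 and the relation $N_e\Delta/\lambda_*=s_K+O(\Lambda^2/N)$ finish the proof. ∎

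## 4. Fixation near the threshold

Let $\mathcal U$ be the finite set of states in $\mathcal T_\delta$ with $x>0$ and $a+d>0$. Let $\tau$ be the exit time from $\mathcal U$, and put
$$\mathsf F_\delta=\{x_\tau=0,\ n_\tau\in\mathcal T_\delta\}.$$
By (10), $\omega\ge c_0/N$ on $\mathcal U$. For small $\delta$ and large $K$, we have $\tau=\tau_1=T_\beta<\tau_2$ on $\mathsf F_\delta$.

### 4.1 Proof of Theorem 1

**Test functions.** Fix $\varepsilon\in(0,1]$ and put $\varphi_\pm=\varphi_{s_K\pm\varepsilon\Lambda}$. These functions satisfy the assumptions of Lemma 5. Moreover,
$$e^{-C\Lambda}\le\varphi_\pm'\le e^{C\Lambda},\qquad \mathcal A_{s_K}\varphi_\pm=\mp\varepsilon\Lambda A_0I'\varphi_\pm' .$$
Since $(A_0I')(\pi)\ge c_0\omega$, Lemma 5 gives, for $\delta\le\delta(\varepsilon)$ and large $K$,
$$\pm N\mathcal L[\varphi_\pm(\tilde\pi_\pm)]\le-c_0\varepsilon\Lambda\,\omega\,\varphi_\pm'(\tilde\pi_\pm)\quad\text{on }\mathcal U. \tag{13}$$
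Dynkin's formula then gives $\mathbb E\tau\le C\varepsilon^{-1}N^2e^{C\Lambda}=e^{o(N)}$.

**Leaving the tube is exponentially unlikely.** By (3),
$$F_0\cdot\nabla V=-2\big[Pr(r+v)v^2-\sigma P(r+a)vw+\sigma gw^2\big].$$
In the tube, $0\le a\le r+|v|$. Also $(\sigma Pr)^2=k\,(Pr^2)(\sigma g)$ with $k<1$. Hence $F_0\cdot\nabla V\le-c_0V$ if $\delta_0$ is small.

A jump changes $V$ by at most $C(\sqrt V/N+N^{-2})$. For $\Xi=\exp(c_1N(V-\delta^2))$, it follows that
$$\mathcal L\Xi\le c_1N\,\Xi\,\big[-c_0V+Cc_1V+C|\Delta|+C/N\big].$$
Fix $c_1>0$ small. For large $K$, the right side is negative when $V\ge\delta^2/2$, and it is at most $Ne^{-c_1N\delta^2/2}$ otherwise. Since $V(n_0)\to0$, Dynkin's formula gives, for some $c_\delta>0$,
$$\mathbb P(\mathsf F\setminus\mathsf F_\delta)\le\mathbb P(n_\tau\notin\mathcal T_\delta)\le\Xi(n_0)+Ne^{-c_1N\delta^2/2}\,\mathbb E\tau\le e^{-c_\delta N}. \tag{14}$$

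**Optional stopping.** By (4) and $\Lambda=o(N)$,
$$\varphi_\pm(\tilde\pi_\pm(n_0))=(1+o(1))/N_e .$$
If $n_\tau\in\mathcal T_\delta$, then $\tilde\pi_\pm(n_\tau)$ is the indicator of $\mathsf F_\delta$. The remaining event contributes at most $e^{C\Lambda-c_\delta N}=o(1/N)$ to $\mathbb E\varphi_\pm(\tilde\pi_\pm(n_\tau))$. Thus (13) and (14) yield
$$\frac{1-o(1)}{N_e\,\varphi_{s_K-\varepsilon\Lambda}(1)}\le\mathbb P(\mathsf F_\delta)\le\mathbb P(\mathsf F)\le\frac{1+o(1)}{N_e\,\varphi_{s_K+\varepsilon\Lambda}(1)} .$$

The function $s\mapsto\varphi_s(1)$ is continuous and positive. By Laplace's method,
$$\varphi_s(1)\sim1/s\quad(s\to\infty),\qquad \log\varphi_s(1)\sim|s|I(1)\quad(s\to-\infty).$$
Pass to subsequences along which $s_K$ converges in $[-\infty,\infty]$, and then let $\varepsilon\downarrow0$. This proves all assertions of Theorem 1 when $\Delta\to0$.

The remaining subsequences are those along which $\lambda_2$ converges to a limit above $\lambda_*$. For them, Theorem 3, proved independently in Section 5, gives
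$$\mathbb P(\mathsf F)\sim s_K/N_e\sim1/(N_e\varphi_{s_K}(1)). \qquad ∎$$

### 4.2 Proof of Theorem 2

Now $\Lambda$ is bounded and $\mathbb P(\mathsf F)\asymp1/N$. We write $\pi_t=\pi(n_t)$, and also use $\omega$ for the function $f(1-f)$. Taking $\varepsilon=1$ in (13) gives, uniformly in small $\delta$,
$$\mathbb E\int_0^\tau\omega\,dt\le C,\qquad \mathbb P_n(\mathsf F_\delta)\le C\pi(n)\quad(n\in\mathcal U). \tag{15}$$
Any fixed $G\in C^\infty[0,1]$ is a difference of two smooth functions with positive derivative. Lemma 5 therefore provides a function $\hat G$ with
$$\hat G=G(\pi)+O(\omega/N),\qquad N\mathcal L\hat G=\mathcal A_sG(\pi)+O\big((\delta+o(1))\omega\big), \tag{16}$$
where the constants depend on $G$.

Put $\chi=\omega/(\omega+\varepsilon)$. Limits below are taken in the order $K\to\infty$, $\delta\downarrow0$, $\varepsilon\downarrow0$.

**Step 1: time spent near the endpoints is negligible.** We claim that
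$$\mathbb E\Big[\mathbf 1_{\mathsf F_\delta}\int_0^\tau(1-\chi(\pi_t))\,dt\Big]\to0 .$$
By the Markov property and (15), it suffices to show that $\mathbb E\int_0^\tau\pi(1-\chi)\,dt\to0$. Considering $\pi\le1/2$ and $\pi>1/2$ separately gives
$$\pi(1-\chi)\le2\omega(1-\chi)+C\sqrt\varepsilon\,\pi(1-\pi)^{-1/2}.$$

For the first term, solve $\mathcal A_sG=-\omega(1-\chi)$ with $G(0)=G(1)=0$. The solution is smooth because $\omega/A_0$ is smooth. By dominated convergence,
$$G'(0)=\int_0^1\Big(1-\frac{\varphi_s}{\varphi_s(1)}\Big)\frac{\omega(1-\chi)}{A_0\varphi_s'}\,df\to0\qquad(\varepsilon\downarrow0).$$
Dynkin's formula and (14)–(16) give
$$\mathbb E\int_0^\tau\omega(1-\chi)\,dt\le CG'(0)+C_\varepsilon\delta+o(1).$$

For the second term, choose instead a function $G\ge0$ that is smooth on $[0,1)$, vanishes near $0$, and equals $\sqrt{1-f}$ near $1$. We check that
$$N\mathcal L[G(\pi)]\le C\omega-c_0\,\pi(1-\pi)^{-1/2}\quad\text{on }\mathcal U .$$
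Away from $\pi=1$, Taylor's formula, (12) and $F_0\cdot\nabla\pi=0$ show that the left side is $O(\omega)$, which suffices. They also show that $N\mathcal L\pi=O(\omega)$ throughout $\mathcal U$.

Near $\pi=1$, the first-order terms in the increments of $G$ therefore contribute $O(\sqrt{1-\pi})$. All second-order remainders are nonpositive by concavity, and we keep only the one for resident births. These births occur at rate at least $c_0N(1-\pi)$. Since $\partial_x\pi(\Gamma(1))=-1/r$ by (4), each increases $1-\pi$ by an amount between $c_0/N$ and $C/N$. As $1-\pi\ge c_0/N$, their remainder contributes at most $-c_0(1-\pi)^{-1/2}$. This dominates the first-order terms near $\pi=1$ and proves the inequality.

Since $G(\pi_0)=0$ for large $K$, Dynkin's formula and (15) give $\mathbb E\int_0^\tau\pi(1-\pi)^{-1/2}dt\le C$. The claim follows.

**Step 2: the Laplace transform.** Fix $z\ge0$. Let $G$ solve
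$$\mathcal A_sG=z\chi G,\qquad G(0)=0,\qquad G'(0)=1 .$$
After division by $A_0$, this is a regular linear equation with smooth coefficients on $[0,1]$. Put $Y_t=\exp(-\frac zN\int_0^t\chi(\pi_{t'})\,dt')$. By (15) and (16),
$$\mathbb E[Y_\tau\hat G(n_\tau)]=\hat G(n_0)+O\big((\delta+o(1))/N\big).$$
Here $\hat G(n_0)\sim1/N_e$. Using (14) and Theorem 1, we obtain
$$\mathbb E[Y_\tau\mid\mathsf F_\delta]=\frac{\varphi_s(1)}{G(1)}+O_\varepsilon(\delta)+o(1).$$

Integrating the equation for $G$ twice shows that $G/\varphi_s$ solves (1) with kernel $\mathcal K_s(f,t)\chi(t)$. By monotone convergence in the Neumann series, $G(1)/\varphi_s(1)\to U_z(1)$ as $\varepsilon\downarrow0$. Also
$$|Y_\tau-e^{-z\tau/N}|\le\frac zN\int_0^\tau(1-\chi)\,dt .$$
Step 1, (14) and $\mathbb P(\mathsf F)\asymp1/N$ now give
$$\mathbb E[e^{-z\tau_1/N}\mid\mathsf F]\to1/U_z(1).$$
By the Neumann series, this limit tends to $1$ as $z\downarrow0$ and to $0$ as $z\to\infty$. The continuity theorem for Laplace transforms gives a limit law on $(0,\infty)$. Differentiating at $z=0$ gives its mean. ∎

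## 5. Above the threshold: proof of Theorem 3

The flow and the branching process are taken at the limiting parameters. In estimates for the chain, $\lambda,h,\rho,\bar u,E_2$ are evaluated at $\lambda_2(K)$. All of these converge, and the constants below are uniform for large $K$.

### 5.1 The orbit leaving $E_1$

The matrix $\mathbf B=DF(E_1)$ has the simple eigenvalue $\lambda$ and two negative eigenvalues. The form $\ell(n)=a+hd$ is a left eigenvector for $\lambda$. Let $\zeta$ be the right eigenvector with $\ell(\zeta)=1$. Then
$$\|e^{t\mathbf B}\|\le Ce^{\lambda t}\quad(t\ge0),\qquad e^{-\lambda t}e^{t\mathbf B}\to\zeta\ell\quad(t\to\infty).$$
The next lemma is a version of the rescaled-flow limit used in [3].

**Lemma 6.** For each $z\ge0$ there is a unique solution $m_z:\mathbb R\to\mathbb R_+^3$ of $\dot n=F(n)$ with
$$m_z(t)=E_1+ze^{\lambda t}\zeta+O(e^{2\lambda t})\qquad(t\to-\infty).$$
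For fixed $R$ and $t$, as $L\to\infty$,
$$\sup\big\{|\Phi_{L+t}(n)-m_{e^{\lambda L}\ell(n)}(t)|:\ n\in\mathbb R_+^3,\ |n-E_1|\le Re^{-\lambda L}\big\}\to0 .$$

*Proof.* Take any sequence $L\to\infty$ and points $n$ as in the supremum with $e^{\lambda L}\ell(n)\to z$. The nonlinear part of $F$ is quadratic. Variation of constants and a continuity argument therefore give an $L_0=L_0(R)$ such that, for $-L\le t\le-L_0$,
$$|\Phi_{L+t}(n)-E_1|\le CRe^{\lambda t},\qquad |\Phi_{L+t}(n)-E_1-e^{(L+t)\mathbf B}(n-E_1)|\le CR^2e^{2\lambda t}.$$
The linear term tends to $ze^{\lambda t}\zeta$. By Arzelà–Ascoli and continuity of the flow, a subsequence converges locally uniformly to a solution with the required expansion. This gives existence.

The difference $\epsilon(t)$ of two such solutions is $O(e^{2\lambda t})$. Variation of constants from $-\infty$ gives
$$|\epsilon(t)|\le Ce^{\lambda t}\int_{-\infty}^t|\epsilon(t')|\,dt' .$$
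Thus $\sup_{t'\le t}e^{-2\lambda t'}|\epsilon(t')|$ is at most $Ce^{\lambda t}$ times itself, so it vanishes for very negative $t$. This gives uniqueness.

Consequently $m_0\equiv E_1$ and $m_z(t)=m_1(t+\lambda^{-1}\log z)$ for $z>0$. In particular, $m_z(t)$ is continuous in $z\ge0$. The subsequence argument now gives the uniform convergence. ∎

By Lemma 2, $m_1(t)\to E_2$. Writing $m^x$ for the resident coordinate, we may define
$$C_*=\lim_{t\to\infty}e^{\rho t}m_1^x(t)\in(0,\infty). \tag{17}$$
For $z>0$, it follows that $e^{\rho t}m_z^x(t)\to C_*z^{-\rho/\lambda}$.

### 5.2 The growth phase

Couple the mutant counts with $Z$ by making each jump jointly at the smaller of its two rates, until the first discrepancy. Discrepancies occur at rate at most $C(|u-r|+o(1))Z^a$. By the law of large numbers, the two processes agree on any fixed time interval with probability tending to one.

**Lemma 7.** Let $t_K=\lambda^{-1}\log N$. For each fixed $t$, we have $n_{t_K+t}-m_W(t)\to0$ in probability.

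*Proof.* Put $W_t^K=Ne^{-\lambda t}\ell(n_t)$. Fix $R>1$, and take $L$ so large that $Re^{-\lambda L}\le1$. Let $\varrho$ be the first time at which $|x-r|>r/2$ or $W^K>R$, capped at $t_K-L$.

Before $\varrho$ we have $\ell(n_t)\le Re^{\lambda t}/N\le1$, and
$$\mathcal L(x-r)^2\le-\tfrac r2(x-r)^2+Ca^2+C/N .$$
Apply Dynkin's formula with and without the factor $e^{rt/2}$. For $t\le t_K-L$ this gives
$$\mathbb E[(x_t-r)^2;\,t\le\varrho]\le(x_0-r)^2e^{-rt/2}+CR^2e^{2\lambda t}N^{-2}+C/N, \tag{18}$$
and it also gives $\mathbb E(x_\varrho-r)^2\le CR^2e^{-2\lambda L}+o(1)$. Taking square roots in (18) and integrating, we find
$$\mathbb E\int_0^\varrho|u_t-r|\,dt\le CRe^{-\lambda L}+o(1).$$

Next,
$$\mathcal L\ell=\lambda\ell-(1-ph)\,a\,(u-r).$$
So before $\varrho$, the drift of $W^K$ is at most $R|u-r|$ in absolute value. Its martingale part has predictable quadratic variation growing at rate at most $CRe^{-\lambda t}$. Hence $\mathbb EW^K_\varrho\le1+CR^2e^{-\lambda L}+o(1)$, and for fixed $t_0$,
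$$\mathbb E|W^K_\varrho-W^K_{\varrho\wedge t_0}|\le CR^2e^{-\lambda L}+C\sqrt R\,e^{-\lambda t_0/2}+o(1).$$
By Markov's inequality, the probability that either stopping condition occurs by time $t_K-L$ is at most $1/R+CR^2e^{-\lambda L}+o(1)$.

Use the coupling on $[0,t_0]$, and let $K,L,t_0,R$ tend to infinity in that order. This shows that
$$e^{\lambda L}\ell(n_{t_K-L})-W=W^K_{t_K-L}-W\to0$$
in probability, as $K\to\infty$ and then $L\to\infty$. By (18), $e^{\lambda L}|n_{t_K-L}-E_1|$ is tight in the same iterated limit. Now apply the law of large numbers on $[t_K-L,t_K+t]$, followed by Lemma 6. ∎

### 5.3 Extinction of the residents

Let $q_t$ be the probability that a linear birth–death process with birth rate $\lambda_1$ and death rate $\lambda_1+\rho=\mu+\bar u$, started from one individual, is extinct at time $t$. Its backward equation has the solution
$$1-q_t=\frac{\rho e^{-\rho t}}{\lambda_1+\rho-\lambda_1e^{-\rho t}} . \tag{19}$$
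Fix a sufficiently small ball around $E_2$, and let $\varrho'$ be the exit time from it.

**Lemma 8.** For $t_1=O(\log N)$, uniformly over starting states $n$ in the ball,
$$\mathbb P_n(\varrho'\le t_1)+\big|\mathbb P_n(\tau_1\le t_1)-q_{t_1}^{Nx}\big|\le C|n-E_2|+o(1).$$

*Proof.* By Lemma 2, there is a positive definite quadratic form $V_2$ in $n-E_2$ with $\mathcal LV_2\le-c_0V_2+C/N$ on the ball. As in (18),
$$\mathbb E_n[|n_t-E_2|^2;\,t<\varrho']\le C|n-E_2|^2e^{-c_0t}+C/N,$$
$$\mathbb P_n(\varrho'\le t_1)\le C|n-E_2|^2+Ct_1/N .$$
In particular,
$$\mathbb E_n\int_0^{t_1\wedge\varrho'}|u-\bar u|\,dt\le C|n-E_2|+o(1).$$

Write $X=Nx$ and $q=q_{t_1-t}$, with the convention $0^0=1$. The backward equation gives
$$(\partial_t+\mathcal L)\,q^X=(u-\bar u)\,Xq^{X-1}(1-q).$$
The factor $Xq^{X-1}(1-q)$ is a binomial probability, so it lies in $[0,1]$. At $t=t_1$, the function $q^X$ is the indicator of $\{X=0\}$. Dynkin's formula at time $t_1\wedge\varrho'$ proves the lemma. ∎

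### 5.4 Conclusion

On $\{W=0\}$, the process $Z$ dies out in finite time. By the coupling and the law of large numbers, outside an event of vanishing probability, $\tau_2$ equals that extinction time, $\tau_2<\tau_1$, and $n_{\tau_2}$ is close to $E_1$.

Let $\mathsf B_L$ be the event that $n_{t_K+L}$ lies in the ball of Lemma 8. Let $K\to\infty$ and then $L\to\infty$. By Lemmas 2 and 7:

* the symmetric difference of $\mathsf B_L$ and $\{W>0\}$ has vanishing probability;
* $\mathbb E[|n_{t_K+L}-E_2|;\mathsf B_L]\to0$;
* on $\{W>0\}$, we have $e^{\rho L}x_{t_K+L}\to C_*W^{-\rho/\lambda}$ in probability.

Fix $t\in\mathbb R$. Apply the Markov property at time $t_K+L$, and then Lemma 8 with $t_1=\rho^{-1}\log N+t-L$. By (19), as $K\to\infty$,
$$q_{t_1}^{Nx}\to\exp\Big(-\frac{\rho}{\lambda_1+\rho}\,xe^{\rho L}e^{-\rho t}\Big)$$
uniformly for bounded $x$. The mutants survive as long as the chain stays in the ball. Therefore
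$$\mathbb P\Big(\mathsf F,\ \tau_1-\Big(\frac1\lambda+\frac1\rho\Big)\log N\le t\Big)\to\mathbb E\Big[\exp\Big(-\frac{\rho C_*}{\lambda_1+\rho}W^{-\rho/\lambda}e^{-\rho t}\Big);\ W>0\Big].$$

As $t\to\infty$, the right side tends to $\mathbb P(W>0)$. Since $\mathbb P(\mathsf F,W=0)\to0$, the events $\mathsf F$ and $\{W>0\}$ coincide asymptotically. This gives the fixation probability and the statements about failure. Dividing the last display by $\mathbb P(\mathsf F)$ gives the distribution function claimed in Theorem 3.

Finally, conditionally on $\mathsf F$, the state at time $\tau_1$ lies in the ball with probability tending to one. Choosing its radius small in terms of $\beta$ gives $\mathbb P(T_\beta=\tau_1\mid\mathsf F)\to1$. ∎
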